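\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Thin Lie algebras with consecutive diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an infinite-dimensional thin Lie algebra over a field $\F$ of
characteristic different from $2$ and $3$. We prove that if two consecutive
homogeneous components of $L$ have dimension $2$, then $L$ is an
$\F$-subalgebra of a Lie algebra of maximal class over a quadratic extension of
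$\F$. For thin algebras in which only the second component has dimension $1$,
we decide over every field whether this conclusion holds. Among the fields
having a quadratic extension, it fails exactly for those of characteristic $2$
or $3$ with more than three elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=\bigoplus_{i\ge1}L_i$ be an infinite-dimensional graded Lie algebra over
a field $\F$, with $\dim L_1=2$. Suppose that it has the \emph{covering
property}: $[u,L_1]=L_{i+1}$ whenever $0\ne u\in L_i$. Its components then have
dimension $1$ or $2$, and those of dimension $2$ are its \emph{diamonds}. The
algebra is \emph{of maximal class} if $L_1$ is the only diamond, and
\emph{thin} otherwise. We call a thin algebra \emph{full} if $L_i$ is a diamond
for all $i\ne2$. By \emph{consecutive diamonds} we mean diamonds $L_i$ and
$L_{i+1}$.

Most classification results concern algebras without consecutive diamonds.
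Apart from small characteristics, the thin algebras with second diamond $L_5$,
and those with second diamond $L_3$ and $\dim L_4=1$, are determined in
\cite{CMNS}. Nottingham algebras are classified in \cite{ACM}. The real and
complex graded Lie algebras generated by $L_1$ with
$\dim L_i+\dim L_{i+1}\le3$ for all $i$ are classified in \cite{Mil}.

Metabelian thin algebras are full, and correspond to the quadratic extensions
of $\F$ \cite{GMY}. Avitabile, Caranti, Gavioli, Monti, Newman and O'Brien
\cite{ACG} found many more full algebras, as $\F$-subalgebras generated by two
elements of degree $1$ in an algebra of maximal class over a quadratic
extension of $\F$. We call the thin algebras of this form \emph{standard}; see
\cite{AGM} for other field extensions. Write $L^k=\bigoplus_{i\ge k}L_i$, and
let $\End_0(L^k)$ be the ring of $L$-endomorphisms of $L^k$ of degree zero. It
is shown in \cite{ACG} that a full thin algebra is standard provided that
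$\End_0(L^3)\ne\F$.

Our main result, Theorem~\ref{thm:main}, removes both the hypothesis on
endomorphisms and that of fullness: \emph{in characteristic different from $2$
and $3$, every thin Lie algebra with two consecutive diamonds is standard}.
Algebras of maximal class in these characteristics are known \cite{CMN,CN}, so
this settles the case $\dim L_3=\dim L_4=2$ left aside in \cite{CMNS}. It also
gives a description of all thin algebras of characteristic zero
(Corollary~\ref{cor:zero}).

Both excluded characteristics are true exceptions. In Theorem~\ref{thm:fields}
we determine the fields over which all full thin algebras are standard. In
characteristic $3$ we prove that $L^4$, though not always $L^3$, is defined
over a quadratic extension (Proposition~\ref{prop:three}). In characteristic
$2$ no fixed Lie power has this property. In these two characteristics we do
not list all non-standard algebras, and we treat only full ones.

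\section{Preliminaries}\label{sec:prel}

Throughout, $L$ is a thin algebra over a field $\F$ of characteristic $p\ge0$,
and $\K$ is an algebraic closure of $\F$. By the covering property, $L$ has
trivial centre and its nonzero graded ideals have finite codimension. In
calculations we extend scalars to $\K$ without changing notation. The centre
remains trivial, but the covering property is available only over $\F$.

We write adjoint maps on the right, so $uxy=[[u,x],y]$ and $\ad[y,x]=yx-xy$.

Let $M$ be of maximal class over a quadratic extension $\E$ of $\F$, and let
$V$ be the $\F$-span of an $\E$-basis of $M_1$. By \cite[Theorem~4]{ACG}, the
$\F$-algebra generated by $V$ is thin exactly when $V\cap C_{M_1}(M_i)=0$ for
all $i\ge2$, and it is then full. This describes the standard algebras.

The next lemma is known; its second case is from \cite{CMNS}, and we include
the short argument.

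\begin{lemma}\label{lem:start}
Let $p\ne2,3$. If $L$ has two consecutive diamonds, then $L_3$ and $L_4$ are
diamonds.
\end{lemma}

\begin{proof}
A thin algebra with $\dim L_3=1$ has no consecutive diamonds
\cite[Section~2]{Mat}. Suppose that $\dim L_3=2$ and $\dim L_4=1$, and let $w$
span $L_2$. The form $(v,v')\mapsto wvv'$ on $L_1$ is symmetric and
nondegenerate, so over $\K$ there is a basis $x,y$ with $wxx=wyy=0$. Hence the
operator $yxxx-3xyxx+3xxyx-xxxy$ vanishes.

Assume that $L_{2j}=\K u$, with $uxx=uyy=0$ and $uxy=uyx=v$; this holds for
$j=1$. Then $v$ spans $L_{2j+2}$. Applying the operator to $u$ and to $uy$
gives $vxx=0$ and $v(xy-yx)x=0$. Likewise $vyy=0$ and $v(xy-yx)y=0$, so
$vxy=vyx$. By induction no component of even degree is a diamond.
\end{proof}

Until the end of Proposition~\ref{prop:two} we assume that \emph{$L_3$ and
$L_4$ are diamonds, and that $p\ne2$ or $\F=\F_2$}.

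The product $L_2\otimes S^2L_1\to L_4$ has a kernel of dimension $1$, spanned
by a quadratic form which is irreducible over $\F$ by the covering property.
Up to a scalar this form is $xy$, where $x$ and $y$ are independent and
conjugate over a separable quadratic extension. Putting $w=[y,x]$, we have
\[
wxy=wyx=0 .
\]
An automorphism of $\K$ over $\F$ interchanges $\K x$ and $\K y$. Therefore, if
an operator with integer coefficients, homogeneous in $x$ and in $y$,
annihilates $L_i$, then so does the operator with $x$ and $y$ interchanged. We
refer to this as \emph{conjugation}. For instance, neither $x$ nor $y$
annihilates any $L_i$. We may rescale $x$ and $y$ freely.

If $L_i$ and $L_{i+1}$ are diamonds, the quadratic form
$\delta_i(v)=\det(\ad v\colon L_i\to L_{i+1})$ on $L_1$ has no nontrivial zero
over $\F$. So it has two distinct conjugate lines of zeros. Call $i$
\emph{regular} if $L_i$ and $L_{i+1}$ are diamonds and $\delta_i(x)\ne0$. Then
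$uy=(u\theta_i)x$ defines an invertible operator $\theta_i$ on $L_i$ with
\emph{distinct eigenvalues}. If $L_{i+1}$ is a diamond and $i$ is not regular,
then $L_ix$ and $L_iy$ are lines, so
\begin{equation}\label{eq:direct}
L_{i+1}=L_ix\oplus L_iy .
\end{equation}

The component $L_5$ is spanned by
\[
a_1=wxxx,\qquad a_2=wxxy,\qquad a_3=wyyx,\qquad a_4=wyyy .
\]
Put $A=2xy-yx$ and $B=2yx-xy$. The operator
\[
R=\ad(wxy)=xxyy-2xyxy+2yxyx-yyxx=yAx-xBy
\]
vanishes on $L$. We also need
\begin{align*}
\ad a_1&=x(xxxy-4xxyx+6xyxx-4yxxx)+yxxxx,\\
\ad a_2&=x(-xxyy+3xyxy-3yxxy)\\
&\qquad+y(2xxxy-3xxyx+3xyxx-yxxx).
\end{align*}
Interchanging $x$ and $y$ in these gives $-\ad a_4$ and $-\ad a_3$.

Expanding $[wx,wx]=0$, $wR=0$ and $[wy,wy]=0$ shows that there are
$b_1,\dots,b_5$, spanning $L_6$, such that
\begin{equation}\label{eq:six}
\begin{aligned}
(a_1x,a_2x,a_3x,a_4x)&=(b_1,b_2,b_3,2b_4),\\
(a_1y,a_2y,a_3y,a_4y)&=(2b_2,b_3,b_4,b_5).
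\end{aligned}
\end{equation}
The elements $[wxx,wxx]$, $wxxR$, $[wxx,wyy]+[wyy,wxx]$, $wyyR$ and $[wyy,wyy]$
are zero. In this order, they give
\begin{subequations}\label{eq:b}
\begin{align}
5b_2xx&=b_1(3yx-xy),\label{b1}\\
b_1yy-b_3xx&=2b_2A,\label{b2}\\
b_2yy-b_4xx&=4b_3(xy-yx),\label{b3}\\
b_5xx-b_3yy&=2b_4B,\label{b4}\\
5b_4yy&=b_5(3xy-yx).\label{b5}
\end{align}
\end{subequations}

\begin{rem}\label{rem:s}
Suppose that $p\ne2$, that $a_2\ne0$ and that $L_6$ is a diamond. Then $5$ is
regular, since otherwise \eqref{eq:direct} and \eqref{eq:six} would make $a_2$
central. Rescale $y$ so that $\det\theta_5=1$, and let $s$ be the trace of
$\theta_5$; thus $s^2\ne4$. For $i\in\mathbb Z$ put
\[
u_i=a_3\theta_5^{\,i},\qquad h_i=u_ix=u_{i-1}y,\qquad f_i=h_ix,\qquad g_i=h_iy.
\]
By \eqref{eq:six},
\begin{align*}
(a_1,\dots,a_4)&=(2u_{-2},u_{-1},u_0,2u_1),\\
(b_1,\dots,b_5)&=(2h_{-2},h_{-1},h_0,h_1,2h_2).
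\end{align*}
In particular, any two consecutive $u_i$ form a basis of $L_5$. All four
sequences satisfy $r_{i-1}+r_{i+1}=sr_i$. If $s\ne0$, a solution of this
recurrence with $r_{i-1}=r_{i+1}=0$ for some $i$ is identically zero.
Interchanging $x$ and $y$ preserves $s$ and replaces $h_i$ by $-h_{-i}$.
Relations \eqref{eq:b} become
\begin{subequations}\label{eq:f}
\begin{align}
(6g_{-2}-5f_{-1})x&=2f_{-2}y,\label{f1}\\
(2g_{-1}-f_0)x&=(4f_{-1}-2g_{-2})y,\label{f2}\\
(4g_0-f_1)x&=(4f_0-g_{-1})y,\label{f3}\\
(4g_1-2f_2)x&=(2f_1-g_0)y,\label{f4}\\
2g_2x&=(6f_2-5g_1)y,\label{f5}
\end{align}
\end{subequations}
and $u_iR=0$ reads
\begin{equation}\label{eq:nine}
h_{i+1}Ax=h_iBy .
\end{equation}
\end{rem}

\section{From conjugate ideals to maximal class}\label{sec:ideals}

Let $\E$ be a separable quadratic extension of $\F$. Let $t,t'$ be conjugate
elements forming a basis of $L_k\otimes\E$, where $k\ge3$. They generate graded
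ideals $P$ and $P'$, whose sum is $L^k\otimes\E$.

\begin{lemma}\label{lem:split}
The following hold.
\begin{enumerate}
\item Suppose that $[P,P']\ne0$, and let $m$ be its least degree. Then
$[P_i,P'_{m-i}]=[P,P']_m$ for $k\le i\le m-k$. Moreover, let $i,j\ge k$ with
$i+j=m-1$. If $v,v'\in L_1$ satisfy $P_iv\subseteq[P,L^k]$ and
$P'_jv'\subseteq[P',L^k]$, then $v$ and $v'$ are linearly dependent.
\item If $[P,P']=0$ and $P\cap P'\ne0$, then $L^k$ is abelian and
$P_i=P'_i=L_i$ for all large $i$.
\item If $P\cap P'=0$, then $L$ embeds in the graded $\E$-algebra
$N=(L\otimes\E)/P'$, and $\dim_\E N_i=1$ for $i\ge k$. If also $k=3$, then $L$
is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in P$, $u'\in P'$ and $\ell\in L$ be homogeneous, with degrees
adding up to $m$. Since $[u,u']=0$, we have $[u\ell,u']=-[u,u'\ell]$. Taking
$\ell\in L_1$ gives the first claim. If $\ell\in P'$ then $u\ell=0$, and if
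$\ell\in P$ then $u'\ell=0$. Hence $[[P,L^k],P']$ and $[P,[P',L^k]]$ vanish in
degree $m$. If $v,v'$ were independent, we would get
\[
[P_{i+1},P'_j]=[P_iv,P'_j]+[P_i,P'_jv']=0 .
\]

(2) The ideal $P\cap P'$ is invariant under conjugation, so it is defined over
$\F$ and has finite codimension. It is central in $L^k$, so $[L^k,L^k]$ is a
finite-dimensional graded ideal. This is zero because $L$ has trivial centre.

(3) For $i\ge k$, the spaces $P_i$ and $P_i'$ are conjugate and complementary,
so they are lines. An element of $P'$ which is defined over $\F$ also lies in
$P$, and so is zero.
\end{proof}

The module $P/[P,L^k]$ is generated by the image of $t$, and the action of
$L_{k-1}$ on it commutes with that of $L$.

\begin{prop}\label{prop:a2}
If $a_2=0$, then $L$ is standard.
\end{prop}

\begin{proof}
Take $k=3$, with $\K t=\K wx$ and $\K t'=\K wy$. We have $ty=0$ and
$[wx,w]=-a_2=0$. So $w$ annihilates $P/[P,L^3]$. Thus $x$ and $y$ commute on
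this module, and $Py\subseteq[P,L^3]$. By conjugation, $P'x\subseteq[P',L^3]$.

Now $[wx,wy]=-a_2y=0$, so in Lemma~\ref{lem:split}(1) we would have $m\ge7$,
and $x,y$ would be dependent. Hence $[P,P']=0$. In the situation of
Lemma~\ref{lem:split}(2), both $x$ and $y$ would annihilate $L_i$ for large
$i$. Therefore $P\cap P'=0$.
\end{proof}

\section{From consecutive diamonds to maximal class}\label{sec:main}

In the lemmas of this section we assume that \emph{$p\ne2,3$ and $a_2\ne0$}, so
that $a_3\ne0$ too. We shall reach a contradiction.

\begin{lemma}\label{lem:line}
If $L_{n-1}$ is a diamond and $L_n=\K v$, then $vAx=vBy=0$. The elements $vxy$
and $vyx$ are either both zero or linearly independent.
\end{lemma}

\begin{proof}
The map $u\mapsto(ux,uy)$ from $L_{n-1}$ to $L_n\oplus L_n$ is injective, hence
bijective. So $L_{n-1}R=0$ gives the first claim. By conjugation, $vA$ and $vB$
are both zero or both nonzero. In the latter case they are independent, since
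neither is central. They span the same space as $vxy$ and $vyx$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $L_n$ be a diamond, with $L_nx=\K X$ and $L_ny=\K Y$. If $Xy=Yx=0$ and
$Xx=Yy$, then $a_1=\lambda a_2$ and $a_4=\mu a_3$ for scalars with
$\lambda\mu=64$.
\end{lemma}

\begin{proof}
As before, there are $u,u'\in L_n$ with $(ux,uy)=(X,0)$ and $(u'x,u'y)=(0,Y)$.
The element $v=Xx$ spans $L_{n+2}$. Applying $R$ to $u$, $u'$, $X$ and $Y$
gives
\[
vyy=vxx=0,\qquad vxyy=2vyxy,\qquad vyxx=2vxyx .
\]
So $z=vxyx$ and $z'=vyxy$ span $L_{n+5}$, and both are nonzero by conjugation.
The products of $u$ with $a_1,\dots,a_4$ are $8z,z',0,0$, and those of $u'$ are
$0,0,-z,-8z'$. The kernels of $\ad u$ and $\ad u'$ on $L_5$ are proper
subspaces, so $a_4=\mu a_3$ and $a_1=\lambda a_2$. Finally $8z=\lambda z'$ and
$8z'=\mu z$.
\end{proof}

\begin{lemma}\label{lem:six}
The component $L_6$ is a diamond.
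\end{lemma}

\begin{proof}
Suppose that $L_6=\K v$. Write $b_i=c_iv$ and $D=vxy-vyx$, so that $vA-vB=3D$.

Assume first that $\dim L_5=1$. Rescale so that $x$ and $y$ agree on $L_5$. By
\eqref{eq:six} we can take $(c_i)=(2,1,1,1,2)$. Then $vyy-vxx$ equals $2D$ by
\eqref{b2} and \eqref{b4}, and $4D$ by \eqref{b3}. So $D=0$ and $vyy=vxx$. Now
\eqref{b2} and \eqref{b1} give $vxx=2vxy$ and $5vxx=4vxy$, whence $L_8=0$.

Thus $L_5$ is a diamond. We identify $u\in L_5$ with the pair of coefficients
of $v$ in $(ux,uy)$. Lemma~\ref{lem:line} leaves two cases.

\emph{Case 1: $vxy$ and $vyx$ are independent.} If $c_2=0$, then $c_4=0$ by
conjugation, and all $c_i$ vanish by \eqref{b1}, \eqref{b3} and \eqref{b5}. So
we can rescale to have $c_2=c_4=2$. Then $vyy=vxx+2c_3D$ by \eqref{b3}, and
\eqref{b2} and \eqref{b4} become
\[
(c_1-c_3)vxx=4vA-2c_1c_3D,\qquad (c_5-c_3)vxx=4vB+2c_3^2D .
\]
Reading these modulo $D$ gives $c_1=c_5$, and then subtracting them gives
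$c_3(c_1+c_3)=6$. Subtracting \eqref{b1} from \eqref{b5} gives $c_1=5c_3$.
Hence $c_3=\pm1$, and by changing the sign of $y$ we may assume that $c_3=1$.
Now $a_1,\dots,a_4$ are $(5,4)$, $(2,1)$, $(1,2)$, $(4,5)$. Therefore
\[
\delta_4(\xi x+\eta y)=\det(\xi a_1+\eta a_2,\ \xi a_3+\eta a_4)=6(\xi+\eta)^2,
\]
whereas $\delta_4$ has two distinct lines of zeros.

\emph{Case 2: $vxy=vyx=0$.} Here $L_7$ is a diamond, since neither $vx$ nor
$vy$ is central. The elements $vxx$ and $vyy$ are nonzero by conjugation. They
are dependent, since otherwise \eqref{b2}--\eqref{b4} force all $c_i$ to
vanish. Rescale so that $vxx=vyy=t$. The same relations give $c_1=c_3=c_5=c$,
say, and $c_2=c_4$. If $c_2=0$, then $a_1=a_3$ and $a_2=a_4$, so $wxx-wyy$ is
central. Hence we can take $c_2=1$, and \eqref{b1} shows that $p=5$. We have
\[
a_1=(c,2),\qquad a_2=(1,c),\qquad a_3=(c,1),\qquad a_4=(2,c).
\]

From $vR=0$ and $[a_2,a_2]=0$ we obtain $txx=tyy=2c\,t(xy+yx)$. By
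Lemma~\ref{lem:line}, $txy$ and $tyx$ form a basis of $L_{10}$ and, for
$X=txyx$ and $Y=tyxy$,
\begin{align*}
t(xxx,xyx,yxx,yyx)&=(c,1,2,c)X,\\
t(yyy,yxy,xyy,xxy)&=(c,1,2,c)Y.
\end{align*}
Put $\Sigma=Xy+Yx$ and $\Delta=Xx-Yy$. The products of $vx$ with
$a_1,\dots,a_4$ are
\[
c\Sigma-2Xx,\qquad 2Xy-cYy,\qquad -2c\Sigma-Yy,\qquad -cYy .
\]
Since $2a_3-a_1=c(a_4-a_2)$ and $2a_2-a_4=c(a_1-a_3)$, it follows that
\[
\Delta=-cXy,\qquad 4Xy=3c^2\Sigma-2c\Delta .
\]
By symmetry $\Delta=cYx$ and $4Yx=3c^2\Sigma+2c\Delta$. So $c\Sigma=0$ and
$4Yx=-4Xy=2c\Delta$. Now $0=tR=-c\Delta-2Xy+2Yx=c\Delta$, whence
$Xy=Yx=\Delta=0$. Lemma~\ref{lem:end} applies with $n=10$. The coordinates of
the $a_i$ force $\lambda=\mu=c$ and $c^2=2$, but $2\ne64$ in
characteristic~$5$.
\end{proof}

We can now use the notation of Remark~\ref{rem:s}. Note that $h_0\ne0$, so the
four elements $h_0(xx,xy,yx,yy)$ are not all zero.

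\begin{lemma}\label{lem:eight}
The component $L_8$ is a diamond.
\end{lemma}

\begin{proof}
Suppose that $L_8=\K t$.

Assume first that $L_9$ is a diamond. Then \eqref{eq:nine} gives $L_6A=L_6B=0$,
that is, $L_6xy=L_6yx=0$. As the centre is trivial, $L_7$ is a diamond and
$h\mapsto(hxx,hyy)$ is a bijection from $L_6$ to $L_8\oplus L_8$. So $L_6R=0$
yields $txx=tyy=0$, and $txy$, $tyx$ are independent by Lemma~\ref{lem:line}.
Now $0=[a_2,a_2]=h_0xx(2xy-3yx)$ shows that $h_0xx=0$. Likewise $h_0yy=0$, a
contradiction.

Hence $ty=\kappa tx$ for some $\kappa\ne0$. Recall that $x$ and $y$ are
injective on components of dimension $1$. So Lemma~\ref{lem:line} with $n=7$
excludes $\dim L_7=1$, and then with $n=8$ it shows that $L_{10}$ is a diamond.
By \eqref{eq:direct}, in a relation of degree $10$ the terms ending in $x$ and
those ending in $y$ vanish separately. From $h_0R=0$ we get $h_0xB=h_0yA=0$, so
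\[
h_0(xx,xy,yx,yy)=(2\xi,\kappa\xi,\eta,2\kappa\eta)t
\]
for some scalars $\xi,\eta$. The terms of $[a_2,a_2]$ ending in $x$ give
$\eta=-3\kappa\xi$. The terms of $[a_3,a_3]$ ending in $y$ give
$\kappa\xi=-3\eta$. Thus $\xi=\eta=0$, again a contradiction.
\end{proof}

Put
\[
\alpha_i=u_iA=2g_i-f_{i+1},\qquad \beta_i=u_iB=2f_{i+1}-g_i .
\]
These elements span $L_7$. Interchanging $x$ and $y$ interchanges $\alpha_i$
and $-\beta_{-i-1}$. Write $Z=\alpha_0x$, $U=\alpha_0y$ and $W=\beta_{-1}x$.

\begin{lemma}\label{lem:s}
We have $\alpha_{-1}=2s\alpha_0$, $\beta_0=2s\beta_{-1}$ and $\beta_{-1}y=-Z$.
Moreover, either $s=0$ and $Z=0$, or $2s^2=5\ne0$ and $7Z=2s(U-W)$.
\end{lemma}

\begin{proof}
Suppose first that $7$ is not regular. By \eqref{eq:direct}, both sides of each
relation \eqref{eq:f} vanish. In particular, $x$ annihilates $\alpha_{-1}$,
$\alpha_1$, $\alpha_0+2g_0$ and $g_2$. If $s\ne0$, it annihilates all
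$\alpha_i$, then all $g_i$, and so $L_7$. Hence $s=0$. Then $g_0x=-g_2x=0$, and
so $\alpha_0x=0$. By symmetry $f_0y=\beta_{-1}y=0$, and \eqref{f3} gives
$g_{-1}y=0$. Thus $\alpha_{-1}$ is central, so it is zero. By symmetry
$\beta_0=0$.

Now let $7$ be regular. Consider the following solutions of the recurrence:
\[
d_i=f_{i+1}-g_i,\qquad H_i=\alpha_ix-2\beta_{i-1}y,\qquad
J_i=2\alpha_ix-\beta_{i-1}y .
\]
They satisfy
\begin{equation}\label{eq:inv}
3d_i=\beta_i-\alpha_i,\quad 3\alpha_ix=2J_i-H_i,\quad 3\beta_{i-1}y=J_i-2H_i .
\end{equation}
Relations \eqref{f2} and \eqref{f4} say that $H_{-1}=J_1=0$. Then \eqref{f1},
\eqref{f5} and \eqref{f3} give
\begin{equation}\label{eq:HJ}
\begin{gathered}
-H_0=H_{-2}=4d_{-2}x-2d_{-3}y,\qquad -J_0=J_2=4d_1y-2d_2x,\\
H_0+J_0=-2(d_0x+d_{-1}y).
\end{gathered}
\end{equation}

Let $\kappa$ be an eigenvalue of $\theta_7$. Choose a nonzero linear form
$\varphi$ on $L_8$ with $\varphi(uy)=\kappa\varphi(ux)$ for all $u\in L_7$. Put
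$m=\varphi(d_{-1}x)$ and $n=\varphi(d_0x)$. These are not both zero, for
otherwise \eqref{eq:HJ} and \eqref{eq:inv} would give $\varphi(L_7x)=0$. By the
recurrence,
\begin{align*}
-\tfrac12\varphi(H_0)&=(2s+\kappa-s^2\kappa)m+(s\kappa-2)n,\\
-\tfrac12\varphi(J_0)&=(s-2\kappa)m+(2s\kappa+1-s^2)n .
\end{align*}
The last relation in \eqref{eq:HJ} therefore becomes
\begin{equation}\label{eq:I}
\bigl(3s-(s^2+2)\kappa\bigr)m+\bigl(3s\kappa-s^2-2\bigr)n=0 .
\end{equation}
Since $J_{-1}=sJ_0$, we obtain from \eqref{eq:inv} and \eqref{eq:HJ} that
\[
9\kappa m=\varphi(J_0-2H_0-2s\kappa J_0)
=(3-2s\kappa)\varphi(J_0)+4(n+\kappa m),
\]
that is,
\begin{multline}\label{eq:II}
\bigl(-8s\kappa^2+(4s^2+7)\kappa-6s\bigr)m\\
+\bigl(8s^2\kappa^2-4s(s^2+2)\kappa+6s^2-2\bigr)n=0 .
\end{multline}
The determinant of \eqref{eq:I} and \eqref{eq:II} vanishes. Up to sign it is
$\Phi(\kappa)=\sum_{i=0}^3\gamma_i\kappa^i$, where
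\begin{align*}
\gamma_3&=8s^2(s^2-1), & \gamma_2&=s(21-20s^2-4s^4),\\
\gamma_1&=14s^4+s^2-18, & \gamma_0&=6s(3-2s^2).
\end{align*}
If $s=0$ then $\Phi(\kappa)=-18\kappa\ne0$, so $s\ne0$. Interchanging $x$ and
$y$ shows that $\Phi(\kappa^{-1})=0$ as well. Hence
\begin{align*}
0&=(\gamma_0\kappa+\gamma_3)\Phi(\kappa)
-(\gamma_3\kappa+\gamma_0)\kappa^3\Phi(\kappa^{-1})\\
&=18s^2(2s^2-5)\kappa(\kappa^2-1).
\end{align*}

Suppose that $2s^2\ne5$. Then the two eigenvalues of $\theta_7$ are $1$ and
$-1$, and $\Phi(1)=\Phi(-1)=0$ gives
\[
22s^4-7s^2-18=0,\qquad 4s^4+32s^2-39=0 .
\]
The first equation minus twice the second is $(s^2-4)(14s^2-15)=0$. As
$s^2\ne4$, we have $14s^2=15$. But then $49(4s^4+32s^2-39)=-6\ne0$.

So $2s^2=5\ne0$, and
$s\Phi(\kappa)=3(5\kappa-2s)(2s\kappa^2-7\kappa+2s)$. The linear factor cannot
vanish at both $\kappa$ and $\kappa^{-1}$, because $4s^2=10\ne25$. Thus
$2s\kappa^2-7\kappa+2s=0$. By \eqref{eq:I}, the pair $(m,n)$ is proportional to
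$(2s\kappa-3,\,3\kappa-2s)$, which is nonzero because $4s^2\ne9$. It follows
that
\[
\varphi(J_0-H_0)=(2s+\kappa)m-(1+2s\kappa)n=0 .
\]
This holds for both eigenvalues, so $H_0=J_0$ and
$2s\theta_7^2-7\theta_7+2s=0$. Now \eqref{eq:inv} gives
\[
3\alpha_0x=-3\beta_{-1}y=J_0,\qquad 3\alpha_{-1}x=-3\beta_0y=2sJ_0,
\]
which proves the first three claims. In particular
$\beta_{-1}\theta_7=-\alpha_0$. Applying the quadratic equation for $\theta_7$
to $\beta_{-1}$, and then applying $x$, we get $7Z=2s(U-W)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a thin Lie algebra over a field of characteristic different from $2$
and $3$. If $L$ has two consecutive diamonds, then $L$ is standard. In
particular, $\dim L_i=2$ for all $i\ne2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:start} and Proposition~\ref{prop:a2}, it suffices to refute
the assumption $a_2\ne0$. By Lemma~\ref{lem:s}, $s^2$ is $0$ or $5/2$. Thus
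$2s^3=5s$, and $1-s^2$, $s^2+2$ and $2s^2+1$ are nonzero.

From $3f_{i+1}=\alpha_i+2\beta_i$ and $3g_i=2\alpha_i+\beta_i$ we find
\begin{equation}\label{eq:fg}
\begin{aligned}
3f_0&=2s\alpha_0+2\beta_{-1}, &\quad 3g_0&=2\alpha_0+2s\beta_{-1},\\
3f_1&=\alpha_0+4s\beta_{-1}, & 3g_1&=-2s\alpha_0+(2s^2-1)\beta_{-1}.
\end{aligned}
\end{equation}
Therefore
\[
3h_0A=4sU-6Z-2sW,\qquad 3h_1A=2U-6sZ-(2s^2-1)W,
\]
and $(h_0+sh_1)A=0$ in both cases of Lemma~\ref{lem:s}. By symmetry
$(h_0+sh_{-1})B=0$, so $(h_1+sh_0)Ax=0$ by \eqref{eq:nine}. Since $s^2\ne1$, we
conclude that $h_1Ax=0$.

This and the last assertion of Lemma~\ref{lem:s} are two independent linear
conditions on $(Zx,Ux,Wx)$. They give $(Zx,Ux,Wx)=(s,2-s^2,-4)X_0$ for some
$X_0$ spanning $L_8x$. Put $X=\frac23(1-s^2)X_0$. Then \eqref{eq:fg} and
$h_{-1}=sh_0-h_1$ yield
\begin{align*}
h_{-1}(xxx,xyx,yxx,yyx)&=(-4s,\,-1,\,-2,\,s)X,\\
h_0(xxx,xyx,yxx,yyx)&=(2s^2-4,\,s,\,2s,\,2)X,\\
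h_1(xxx,xyx,yxx,yyx)&=(5s,\,s^2+1,\,2s^2+2,\,s)X .
\end{align*}
The same formulas hold with $x$ and $y$ interchanged, $h_i$ replaced by
$h_{-i}$, and $X$ replaced by a suitable $Y$ spanning $L_8y$.

Put $\Delta=Xx-Yy$. The relations $h_0R=0$, $h_{-1}R=0$ and $[a_2,a_2]=0$ now
read
\begin{gather*}
\Delta=s(Yx-Xy),\qquad s\Delta=2Xy+2(s^2+1)Yx,\\
s\Delta+(4s^2-5)Xy-6Yx=0 .
\end{gather*}
The first two give $(s^2+2)(Xy+Yx)=0$, and the third then gives
$(2s^2+1)Xy=0$. Hence $Xy=Yx=\Delta=0$. By Lemma~\ref{lem:end} with $n=8$, the
elements $a_1=2u_{-2}$ and $a_2=u_{-1}$ are dependent. This contradicts
Remark~\ref{rem:s}.
\end{proof}

\begin{cor}\label{cor:zero}
A thin Lie algebra of characteristic zero is either metabelian, or becomes over
$\K$ one of the two loop algebras of types $A_1$ and $A_2$ of \cite{CMNS}.
\end{cor}

\begin{proof}
In characteristic zero the second diamond is $L_3$ or $L_5$, and the loop
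algebra of type $A_2$ is the only thin algebra with second diamond $L_5$ (see
\cite{CMNS,AJ}, and \cite[Sections 1 and 2]{Mat} for this formulation). If
$\dim L_3=2$ and $\dim L_4=1$, the proof of Lemma~\ref{lem:start} determines
the algebra over $\K$; it is the one of type $A_1$. In the remaining case
Theorem~\ref{thm:main} applies, and algebras of maximal class of characteristic
zero are metabelian (see \cite[Section~2]{ACG}).
\end{proof}

\section{Characteristics two and three}\label{sec:small}

We begin with the positive results.

\begin{prop}\label{prop:three}
Let $L$ be full, of characteristic $3$. Then $L$ is a graded $\F$-subalgebra of
a graded Lie algebra $N$ over a quadratic extension $\E$, with $\dim_\E N_i=1$
for all $i\ge4$. If $\F=\F_3$, then $L$ is standard.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:a2} we may assume that $a_2\ne0$, and use
Remark~\ref{rem:s}. If $s=0$, then $a_1=a_3$ and $a_2=a_4$, so $wxx-wyy$ is
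central. Hence $s\ne0$.

Up to scalars, the anisotropic binary quadratic forms over $\F_3$ have
coefficients $(1,0,1)$ and $(1,\pm1,-1)$. These three are pairwise orthogonal
for the polar form $bb'-2ac'-2a'c$ of the discriminant, and orthogonality does
not depend on the basis. In the basis $x,y$, the forms $\delta_3$ and
$\delta_5$ are proportional to $(0,1,0)$ and $(1,s,1)$. So $\F=\F_3$ would force
$s=0$. This proves the last claim.

Put $F_i=f_{i+1}x+f_iy$ and $G_i=g_ix+g_{i-1}y$. Modulo $3$, relations
\eqref{eq:f} say that
\[
F_{-2}=0,\quad F_{-1}+G_{-1}=0,\quad F_0=G_0,\quad F_1+G_1=0,\quad G_2=0 .
\]
Since $s\ne0$, the sequence $F_i+G_i$ vanishes. Then $F_0=F_{-2}=0$, so all
$F_i$ and $G_i$ vanish. In other words,
\begin{equation}\label{eq:three}
u(yvx+xvy)=0\qquad\text{for all $u\in L_5$ and $v\in L_1$}.
\end{equation}

Let $\mu$ and $\mu^{-1}$ be the eigenvalues of $\theta_5$. The four lines
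\begin{align*}
C_4&=\K(y+\mu x), & C_5&=\K(y-\mu x),\\
C_4'&=\K(y+\mu^{-1}x), & C_5'&=\K(y-\mu^{-1}x)
\end{align*}
are distinct, because $s\ne0$ and $s^2\ne4$. The expressions for the $a_i$ in
Remark~\ref{rem:s} show that $4$ is regular, and that $ty=-(tx)\theta_5$ for
all $t\in L_4$. Choose $t,t'\in L_4$ such that $tx$ and $t'x$ are eigenvectors
for $\mu$ and $\mu^{-1}$. They are annihilated by $C_4$ and $C_4'$
respectively. These lines are thus the zeros of $\delta_4$, and we can take
$t,t'$ to be conjugate over its splitting field $\E$.

Let $P,P'$ be as in Section~\ref{sec:ideals}, with $k=4$. Then
$P_4C_4=P_5C_5=0$, so $P_5$ and $P_6$ are lines. By \eqref{eq:three} we have
$P_7C_4=0$, and likewise $P_7'C_4'=0$. So $P_7\cap P_7'=0$, and $P_7$ and $P_8$
are lines as well. In particular $P_6$ is annihilated by a line
$C_6\subset L_1$. The same holds for $P'$. Since $L_8$ is a diamond,
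$[t,t']\in P_8\cap P_8'=0$.

Let $v$ and $v'$ span $C_4$ and $C_5$. The elements $[t,vv'v']=tv'vv'$ and
$[t,v'vv]=tv'vv$ span $P_7$. So $P_7=\K[t,z]$ for some $z\in L_3$. On
$P/[P,L^4]$ the action of $z$ commutes with that of $L$, and hence maps each
component of degree $i\ge4$ onto that of degree $i+3$. Extend the sequences
$C_i$ and $C_i'$ with period $3$. Then
\[
P_iC_i\subseteq[P,L^4],\qquad P_i'C_i'\subseteq[P',L^4]\qquad(i\ge4).
\]

Suppose that $[P,P']\ne0$. In Lemma~\ref{lem:split}(1) we have $m\ge9$, and
$C_i=C'_j$ whenever $i,j\ge4$ and $i+j=m-1$. For $m=9$ or $10$ this identifies
$C_4$ with $C_4'$ or $C_5'$. For $m\ge11$ it gives
$\{C_4,C_5,C_6\}=\{C_4',C_5',C_6'\}$. Each is impossible, as the four lines
above are distinct. In the situation of Lemma~\ref{lem:split}(2),
$C_4+C_4'=L_1$ would annihilate $L_i$ for large $i\equiv1\pmod3$. Hence
$P\cap P'=0$, and Lemma~\ref{lem:split}(3) applies.
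\end{proof}

\begin{prop}\label{prop:two}
Every full thin Lie algebra over $\F_2$ is standard.
\end{prop}

\begin{proof}
There is only one anisotropic binary quadratic form over $\F_2$. So no $i$ is
regular, and \eqref{eq:direct} holds for all $i\ge3$. Take $k=3$, $t=wx$ and
$t'=wy$; here $\ad t'=xyy+yyx$.

Suppose that $[P,P']\ne0$, with least degree $m$. Then $yy$ commutes with $x$
on $P_i$ for $i\le m-4$. As $ty=0$, induction gives $P_iyy=0$ for $i\le m-3$.
Hence $[P,P']_m=[P_{m-3},t']\subseteq L_{m-1}y$. By symmetry it also lies in
$L_{m-1}x$, contrary to \eqref{eq:direct}.

If $L^3$ is abelian, then $xx$ and $xy+yx$ commute with $y$ on $L^3$. So
$P_iy=0$ implies $P_{i+2}y=0$. Thus $P_iy=0$, and likewise $P_i'x=0$, for all
odd $i\ge3$. This excludes the situation of Lemma~\ref{lem:split}(2), so
$P\cap P'=0$.
\end{proof}

We now construct non-standard algebras. From here on we no longer extend
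scalars to $\K$, and $\E$ is any quadratic extension of $\F$. The following
test adapts the argument of \cite[Remark~7]{ACG}.

\begin{lemma}\label{lem:test}
Let $L$ be a full thin graded $\F$-subalgebra of a graded $\E$-algebra $N$,
with $N=\E L$. Suppose that, for some $k\ge3$, we have $\dim_\E N_k=2$ and
$\dim_\E N_i=1$ for $i>k$, and that $N_k$ contains no nonzero central element.
Then $\End_0(L^k)=\F$. In particular, $L$ is not standard.
\end{lemma}

\begin{proof}
Let $\psi\in\End_0(L^k)$. It multiplies a chosen nonzero element of $L_{k+1}$
by some $\varepsilon\in\E$. By the covering property it acts as $\varepsilon$
on $L^{k+2}$. For $u\in L_{k+1}$, and then for $u\in L_k$, the element
$\psi(u)-\varepsilon u$ is central in $N$, and so is zero. Thus
$\varepsilon L_k\subseteq L_k$. An $\F$-basis of $L_k$ is an $\E$-basis of
$N_k$, so $\varepsilon\in\F$. In a standard algebra, on the other hand, a
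quadratic extension acts on $L^k$.
\end{proof}

In each example $T$ is an $\E$-space with basis $e_1,e_2,\dots$, where $e_i$
has degree $i$, and $S$ is the shift $e_i\mapsto e_{i+1}$. We specify two
operators $\xi,\eta$ of degree $1$ on $T$, acting on the right. In the
semidirect product of $\mathfrak{gl}(T)$ and the abelian ideal $T$, we let $N$
be the $\E$-algebra generated by
\[
x=\xi,\qquad y=\eta+e_1,
\]
and put $w=[y,x]$. We then let $L$ be the $\F$-algebra generated by a space
$\{v_\lambda:\lambda\in\E\}$ which spans $N_1$ over $\E$. When $\E$ is
separable, a bar denotes conjugation.

Periodic modules of this kind occur in the soluble algebras of maximal class of
\cite{CMN}. The algebra $N$ of Example~\ref{ex:three} is an analogue for $q=3$
of Young's algebra $\mathcal L_{1,q}$ of coclass two (see \cite{You,ACM}).

\begin{example}\label{ex:three}
Let $p=3$ and $\F\ne\F_3$. Put $e_i\eta=e_{i+1}$ if $i\equiv2\pmod3$, and
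$e_i\eta=0$ otherwise. Let $\xi=S-\eta$. Then $w=[\eta,\xi]+e_2$, and
\[
wx=S^3,\qquad wy=-e_3,\qquad wxx=wyy=0,\qquad wxy=wyx=-e_4 .
\]
So $N$ has basis $x,y,w,S^3,e_3,e_4,\dots$.

Choose $r\in\F$ with $r(r^4-1)\ne0$, and let $\nu=2r/(1+r^2)$. Then $\nu\ne0$,
and $1-\nu^2$ is a nonzero square in $\F$. Put
$v_\lambda=\lambda x+(\lambda+\nu\bar\lambda)y$. Both coefficients are nonzero
for $\lambda\ne0$, so $v_\lambda$ is then injective on $N_i$ for $i\ge4$. Also
\[
wv_\lambda v_\mu=\bigl(\lambda\mu-\nu(\lambda\bar\mu+\bar\lambda\mu)\bigr)e_4 .
\]
Suppose that this vanishes with $\lambda\mu\ne0$. Then $\lambda\mu\in\F$, and
$\omega=\lambda/\bar\lambda$ has norm $1$ and trace $\nu^{-1}$. Hence
$(\omega-\bar\omega)^2=\nu^{-2}(1-\nu^2)$ is a nonzero square in $\F$. This is
impossible, because conjugation changes the sign of $\omega-\bar\omega$.
Therefore $L$ is thin and full, and Lemma~\ref{lem:test} applies with $k=3$.
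\end{example}

\begin{example}\label{ex:sep}
Let $p=2$ and $\F\ne\F_2$, let $\E$ be separable, and let $q\ge4$ be a power of
$2$. Choose $\nu\in\F\setminus\{0,1\}$. For even $i$ put $e_i\xi=e_{i+1}$ and
$e_i\eta=0$. For odd $i$ put $e_i\eta=e_{i+1}$, and let $e_i\xi$ be
$\nu e_{i+1}$ if $i\equiv1\pmod q$, and zero otherwise.

Let $\chi_0$ be the characteristic function of the multiples of $q/2$, with
values in $\F_2$, and let $\chi_{r+1}(n)=\chi_r(n)+\chi_r(n+1)$. For $r<q/2-1$
we have $\chi_r(0)=1$ and $\chi_r(1)=\chi_r(-r-1)=0$. Also $\chi_{q/2-1}=1$ and
$\chi_{q/2}=0$. Define operators by
\[
e_iD_{2r+1}=i\,\chi_r(\lfloor i/2\rfloor)e_{i+2r+1},\qquad
e_iD_{2r+2}=\chi_r(\lfloor i/2\rfloor)e_{i+2r+2}.
\]
Then $[\eta,\xi]=S^2$, $[S^2,\xi]=\nu D_3$ and $[S^2,\eta]=0$. For
$3\le i\le q$, the pair $([D_i,\xi],[D_i,\eta])$ is $(D_{i+1},0)$ if $i$ is
odd, and $(0,D_{i+1})$ if $i$ is even. The one point to check is the
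coefficient of $[D_{2r+2},\xi]$ on $e_{2n+1}$. It is
\[
\nu\bigl(\chi_r(n)\chi_0(n+r+1)+\chi_0(n)\chi_r(n+1)\bigr),
\]
which vanishes by the values listed above.

Put $z_i=\nu(D_i+ie_i)$; in particular $z_{q+1}=\nu e_{q+1}$. Then
$w=S^2+\nu e_2$, $wx=z_3$ and $wy=e_3$. For $3\le i\le q$,
\[
(z_ix,\,z_iy,\,e_ix,\,e_iy)=
\begin{cases}
(z_{i+1},0,0,e_{i+1})&\text{if $i$ is odd,}\\
(0,z_{i+1},e_{i+1},0)&\text{if $i$ is even.}
\end{cases}
\]
Take $v_\lambda=\lambda x+\bar\lambda y$. Then
$L_i=\{\alpha z_i+\bar\alpha e_i:\alpha\in\E\}$ for $3\le i\le q+1$, and
between these components $v_\lambda$ multiplies the parameter $\alpha$ by
$\lambda$ or $\bar\lambda$. For $i>q$, the coefficient of $e_{i+1}$ in
$e_iv_\lambda$ is $\lambda$, $\bar\lambda$ or $\nu\lambda+\bar\lambda$. The map
$\alpha\mapsto\nu\alpha+\bar\alpha$ is bijective, since $\nu^2\ne1$. Therefore
$L$ is thin and full, and Lemma~\ref{lem:test} applies with $k=q$.
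\end{example}

\begin{example}\label{ex:insep}
Let $p=2$, let $\E=\F(\epsilon)$ be inseparable, and let $q\ge4$ be a power of
$2$. Define a derivation of $\E$ by $(a+b\epsilon)'=b$ for $a,b\in\F$. Put
$e_i\eta=e_{i+1}$ if $i\equiv1\pmod q$, and $e_i\eta=0$ otherwise. Let
$\xi=S-\eta$.

Let $z_i=[\eta,\xi,\dots,\xi]$, of degree $i$. Then $w=z_2$, $z_q=S^q$ and
$z_{q+1}=0$. For $2\le i\le q$ we have $[z_i,\eta]=0$ and $e_1z_i=e_{i+1}$, so
$z_ix=z_{i+1}$ and $z_iy=e_{i+1}$.

Take $v_\lambda=\lambda x+(\lambda+\lambda')y$. By the Leibniz rule,
\[
L_i=\{\alpha z_i+(i\alpha+\alpha')e_i:\alpha\in\E\}\qquad(3\le i\le q+1),
\]
and between these components $v_\lambda$ multiplies $\alpha$ by $\lambda$. For
$i>q$, the coefficient of $e_{i+1}$ in $e_iv_\lambda$ is $\lambda$ or
$\lambda+\lambda'$. The map $\alpha\mapsto\alpha+\alpha'$ is bijective. Again
$L$ is thin and full, and Lemma~\ref{lem:test} applies with $k=q$.
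\end{example}

The forms $\delta_i$ show that consecutive diamonds can occur only if $\F$ has
a quadratic extension. So the following statement covers every field over which
full thin algebras exist.

\begin{theorem}\label{thm:fields}
Let $\F$ be a field with a quadratic extension. All full thin Lie algebras over
$\F$ are standard if and only if the characteristic of $\F$ is different from
$2$ and $3$, or $\F$ is $\F_2$ or $\F_3$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:main} and
Propositions~\ref{prop:three} and~\ref{prop:two}. It is necessary by
Examples~\ref{ex:three}, \ref{ex:sep} and~\ref{ex:insep}.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:three}, every full thin algebra of characteristic $3$
has $\End_0(L^4)\ne\F$. Example~\ref{ex:three} shows that $4$ cannot be lowered
to $3$. In characteristic $2$ there is no such bound when $\F\ne\F_2$, because
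$q$ is arbitrarily large in Examples~\ref{ex:sep} and~\ref{ex:insep}.
\end{rem}

\begin{thebibliography}{CMNS96}

\bibitem[ACG$^+$21]{ACG}
M.~Avitabile, A.~Caranti, N.~Gavioli, V.~Monti, M.~F.~Newman and E.~A.~O'Brien,
\emph{Thin subalgebras of Lie algebras of maximal class}, arXiv:2101.11982.

\bibitem[ACM26]{ACM}
M.~Avitabile, A.~Caranti and S.~Mattarei,
\emph{Classification of Nottingham algebras}, arXiv:2603.03982.

\bibitem[AGM23]{AGM}
M.~Avitabile, N.~Gavioli and V.~Monti,
\emph{Ideally $r$-constrained graded Lie subalgebras of maximal class
algebras}, arXiv:2311.06540.

\bibitem[AJ01]{AJ}
M.~Avitabile and G.~Jurman, \emph{Diamonds in thin Lie algebras},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{4} (2001).

\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei and M.~F.~Newman,
\emph{Graded Lie algebras of maximal class},
Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[CMNS96]{CMNS}
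A.~Caranti, S.~Mattarei, M.~F.~Newman and C.~M.~Scoppola,
\emph{Thin groups of prime-power order and thin Lie algebras},
Quart. J. Math. Oxford (2) \textbf{47} (1996).

\bibitem[CN00]{CN}
A.~Caranti and M.~F.~Newman, \emph{Graded Lie algebras of maximal class II},
J. Algebra \textbf{229} (2000).

\bibitem[GMY01]{GMY}
N.~Gavioli, V.~Monti and D.~S.~Young, \emph{Metabelian thin Lie algebras},
J. Algebra \textbf{241} (2001).

\bibitem[Mat22]{Mat}
S.~Mattarei, \emph{A sandwich in thin Lie algebras},
Proc. Edinb. Math. Soc. \textbf{65} (2022), 136--145.

\bibitem[Mil17]{Mil}
D.~V.~Millionshchikov, \emph{Narrow positively graded Lie algebras},
arXiv:1712.03718.

\bibitem[You01]{You}
D.~S.~Young, \emph{Thin Lie algebras with long second chains},
Ph.D. thesis, Australian National University, 2001.

\end{thebibliography}

\end{document}
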